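\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Norm}{{|\!|\!|}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FU}{\operatorname{FU}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\begin{document}
\begin{center}
{\large\bf ASYMPTOTIC MODELS THAT SURVIVE RENORMING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\small {\bf Keywords:} asymptotic models, spreading models, Hindman's
Theorem, renorming, types, distortion.}\smallskip

{\small {\bf 2020 Mathematics Subject Classification:} {\bf 46B03 46B06}
46B20 46B45 05D10}

\section*{Abstract}

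Halbeisen and Odell used the Hindman-Milliken Theorem to stabilize the norm
on block sequences of each fixed length taken from an array. We show that every
separable Banach space has a norm, arbitrarily close to the given one, in
which this can be done for all lengths at once, provided the limiting model is
piecewise smooth or belongs to a prescribed countable family. Such a model
must be the unit vector basis of $c_0$ or of some $\ell_p$, and the space
contains it almost isometrically. This extends the known renorming theorems
for $c_0$ and $\ell_1$ to the whole $\ell_p$ scale. Conversely, we show that
$C[0,1]$ contains every $\ell_p$ almost isometrically in every equivalent
norm. Thus the bases of $c_0$ and $\ell_p$ are exactly the asymptotic models
which a separable space can have in all of its equivalent norms.

\setcounter{section}{-1}
\section{Introduction}

Ramsey Theory extracts from a basic sequence a regular limit, the spreading
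model of Brunel and Sucheston \cite{BS}. Halbeisen and Odell \cite{HO}
replaced the sequence by an array and called the limit an asymptotic model.
Their main theorem \cite[Theorem 3.3]{HO} makes the convergence hold along
all finite unions of blocks of a partition. Versions for plegma families and
barriers appear in \cite{GC,GH}. In these constructions one first fixes the
number of vectors and then moves them far out, so the limit need not be
present in the space. For instance, all normalized bimonotone basic sequences
are asymptotic models of $c_0$ \cite[Proposition 3.8]{HO}.

A change of norm is known to close this gap in two cases. Odell and
Schlumprecht \cite{OSren} renormed every separable space so that a spreading
model isometric to $c_0$ or $\ell_1$ forces a copy of that space. Halbeisen
and Odell obtained versions for asymptotic models: for $c_0$ when the array is
weakly null, and for $\ell_1$ when its rows are block bases of a basis of the
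space \cite[Theorems 4.2 and 4.8]{HO}. These proofs analyze the case of
equality in the triangle inequality or in the weak lower semicontinuity of the
norm, which confines them to the two ends of the $\ell_p$ scale. Later work
such as \cite{FOSZ,AM} keeps the norm fixed and makes assumptions on all
models at once; see \cite{BL} for a recent account.

In this paper we construct a single norm which does the job for all
$1\le p\le\infty$, with no condition on the array (Theorem \ref{main}). If
consecutive vectors of a model span piecewise smooth planes in this norm, then
the model is the basis of some $\ell_p$ or of $c_0$, and the convergence in
\cite[Theorem 3.3]{HO} can be made uniform in the number of vectors. The same
holds for any countably many models named in advance. Two rows of the array
already suffice to produce the copy of $\ell_p$. In place of a case of
equality we use the fact that corners of convex functions cannot cancel in a
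sum.

We then show that none of the remaining models can be removed in general.
Although $\ell_p$ is distortable for $1<p<\infty$ \cite{OSdist}, every
equivalent norm on $C[0,1]$ admits almost isometric copies of every $\ell_p$
(Theorem \ref{universal}). The closest earlier results that we know are James'
theorem for $c_0$ and $\ell_1$ \cite{J} and Partington's theorem that every
renorming of the non-separable space $\ell_\infty$ contains $\ell_\infty$
almost isometrically \cite{P}.

Section \ref{sec:conv} recalls the definitions and gives a criterion for
convergence to be uniform in the length. Section \ref{sec:norm} contains the
renorming theorem. Section \ref{sec:univ} treats $C[0,1]$ and classifies the
models which survive all renormings. In Section \ref{sec:end} we answer some
questions from \cite{HO} and \cite{OSren} and say what remains open.

All spaces are real, $\omega=\{0,1,2,\ldots\}$, and $c_{00}$ is the space of
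finitely supported sequences. From now on $\ell_p$ means $c_0$ when
$p=\infty$. Standard facts about bases can be found in \cite{LT}. We call
$(z_i)$ an {\bf almost isometric $\ell_p$-sequence} if there are $\lambda>0$
and $\delta_n\to0$ such that
$$\bigg|\,\Big\|\sum_{i}b_iz_{n+i}\Big\|-\lambda\|b\|_p\bigg|
\le\delta_n\|b\|_p\qquad(n\in\omega,\ b\in c_{00}).$$
A far tail of such a sequence is basic, and after normalization its spreading
model is $1$-equivalent to the unit vector basis of $\ell_p$.

\section{Convergence Along Special Partitions}\label{sec:conv}

By a {\bf special partition} we mean an infinite sequence $P(0)<P(1)<\cdots$
of non-empty finite subsets of $\omega$, its {\bf blocks}. Let $\FU(P)$ be the
set of non-empty finite unions of blocks, and write $Q\sqsubseteq P$ if all
blocks of $Q$ lie in $\FU(P)$. A limit $\lim_F$ {\bf along $P$} is taken as
$\min F\to\infty$ with $F\in\FU(P)$. Hindman's Theorem \cite{H} says that a
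finite colouring of $\FU(P)$ is constant on $\FU(Q)$ for some
$Q\sqsubseteq P$. By diagonalization one gets the following.

\begin{fct}\label{hindman}
Given countably many bounded real functions on $\FU(P)$, there is
$Q\sqsubseteq P$ along which all of them converge.
\end{fct}

A {\bf system} in $X$ is a family $(x^j_F)$ of unit vectors, indexed by
$j\in\omega$ and the non-empty finite sets $F\subseteq\omega$. It
{\bf generates} a normalized basic sequence $(e_j)$ along $P$ if, for each
fixed $l$ and all scalars $b_0,\ldots,b_l$,
\begin{equation}\label{gen}
\Big\|\sum_{j\le l}b_jx^j_{F_j}\Big\|\longrightarrow
\Big\|\sum_{j\le l}b_je_j\Big\|
\end{equation}
as $\min F_0\to\infty$ with $F_0<\cdots<F_l$ in $\FU(P)$.

If $x^j_F=x^j_{\min F}$ for a basic array $(x^j_i)$ in the sense of \cite{HO},
and the blocks of $P$ are singletons, then $(e_j)$ is an {\bf asymptotic
model}. It is a spreading model if in addition all rows are equal. If $x^j_F$
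is a normalized linear combination of $\{x^j_i:i\in F\}$ for a strong basic
array, then \cite[Theorem 3.3]{HO} provides $P$ and $(e_j)$ satisfying
\eqref{gen}, and $(e_j)$ is a {\bf strong asymptotic model}. We shall use only
\eqref{gen}, and never the basicity conditions on the array.

A {\bf $Q$-selection} from a system is a finite sequence
$(x^{j_i}_{F_i})_{i\le l}$ with $F_0<\cdots<F_l$ in $\FU(Q)$ and $j_i\le k_i$,
where $Q(k_i)$ is the first block of $F_i$. We say that it {\bf starts at}
$k_0$. Since $k_i\ge i$, the choice $j_i=i$ made in \eqref{gen} is always
allowed.

The next lemma adapts to systems the usual way of obtaining a subspace from a
type; cf.\ \cite{KM} and \cite[Lemma 2.3]{OSren}.

\begin{lem}\label{telescope}
Let $(x^j_F)$ be a system in $X$, let $N$ be a continuous seminorm on $X$, let
$1\le p\le\infty$, and let $D$ be $\R$ or $[0,\infty)$. Suppose that along $P$
the limit $\tau(x,b)=\lim_FN(x+bx^0_F)$ exists and
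\begin{equation}\label{ptype}
\lim_F\tau(x+ax^j_F,b)=\tau\big(x,\|(a,b)\|_p\big)
\end{equation}
for all $j\in\omega$, $x\in X$, $a\in D$ and $b\ge0$. Then, given $x_*\in X$
and positive numbers $\delta_k\downarrow0$, there is a special partition $Q$
consisting of blocks of $P$ such that
$$\Big|N\Big(x_*+\sum_{i\le l}b_iz_i\Big)-\tau(x_*,1)\Big|\le\delta_k$$
for every $Q$-selection $(z_i)_{i\le l}$ starting at $k$ and every
$b\in D^{l+1}$ with $\|b\|_p=1$.
\end{lem}

\begin{proof}
Suppose that $Q(0),\ldots,Q(k-1)$ have been chosen. Let $K_k$ be the compact
set of all $x_*+\sum b_ix^{j_i}_{F_i}$, where $|b_i|\le1$, $j_i<k$, and the
$F_i$ are successive unions of these blocks. The empty sum is allowed. Since
$\tau$ is Lipschitz, the convergence in \eqref{ptype} is uniform for $j\le k$,
$x\in K_k$ and $|a|,b\le1$. Choose a later block $Q(k)$ of $P$ so that in this
range the error is at most $2^{-k-1}\delta_k$ whenever $\min F\ge\min Q(k)$.

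Given a selection and $b$, put $c_i=x_*+\sum_{h<i}b_hz_h$ and
$t_i=\|(b_i,\ldots,b_l)\|_p$, with $t_{l+1}=0$. For $i\le l$ we have
$c_i\in K_{k_i}$ and $t_i=\|(b_i,t_{i+1})\|_p$, so
$$|\tau(c_{i+1},t_{i+1})-\tau(c_i,t_i)|\le2^{-k_i-1}\delta_{k_i}.$$
Add these inequalities, noting that $\tau(c_{l+1},0)=N(c_{l+1})$ and
$(c_0,t_0)=(x_*,1)$.
\end{proof}

The conclusion persists when blocks of $Q$ are deleted, so the lemma can be
applied to several seminorms in turn.

\section{A Norm With Many Corners}\label{sec:norm}

Let $\nu$ be a seminorm on $\R^2$. A {\bf corner} of $\nu$ is a point
$s\in\R$ at which the convex function $\nu(1,\cdot)$ is not differentiable.
Its {\bf jump} is the right derivative minus the left derivative.

Fix a countable, possibly empty, set $\cV$ of norms on $\R^2$. We call a norm
on $\R^2$ {\bf tame} if it belongs to $\cV$ or its set of corners is nowhere
dense. All piecewise smooth norms are tame, in particular $\|\cdot\|_p$ for
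$1\le p\le\infty$. A normalized basic sequence $(e_j)$ is {\bf tame} if each
of the norms $\nu_j(a,b)=\|ae_j+be_{j+1}\|$ is tame. Any countable family of
normalized basic sequences becomes tame for a suitable $\cV$.

\begin{thm}\label{main}
Let $(X,\|\cdot\|)$ be a separable Banach space and let $\eps>0$. There is a
norm on $X$ with $\|x\|\le\Norm x\Norm\le(1+\eps)\|x\|$ which has the
following properties.
\begin{itemize}
\item[a)] Suppose that a system in $(X,\Norm\cdot\Norm)$ generates a tame
sequence $(e_j)$ along $P$. Then $(e_j)$ is $1$-equivalent to the unit vector
basis of $\ell_p$ for some $1\le p\le\infty$. Moreover, given positive
$\delta_k\downarrow0$, there is $Q\sqsubseteq P$ such that
\begin{equation}\label{uniform}
\Big|\,\Norm b_0z_0+\cdots+b_lz_l\Norm-\|b\|_p\Big|\le\delta_k\|b\|_p
\end{equation}
for all $k$ and $l$, all $Q$-selections $(z_i)_{i\le l}$ starting at $k$, and
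all $b\in\R^{l+1}$.
\end{itemize}
Further, let $(x_m)$ and $(y_n)$ be any $\Norm\cdot\Norm$-normalized sequences
for which
$$\nu(a,b)=\lim_m\lim_n\Norm ax_m+by_n\Norm$$
exists for all $a,b\in\R$.
\begin{itemize}
\item[b)] If $\nu$ is a tame norm, then $\nu=\|\cdot\|_p$ for some
$1\le p\le\infty$, and a subsequence of $(x_m)$ is an almost isometric
$\ell_p$-sequence for both $\|\cdot\|$ and $\Norm\cdot\Norm$. This applies
with $p=1$ if $\nu(1,1)=\nu(1,-1)=2$, and with $p=\infty$ if
$\nu(1,1)=\nu(1,-1)=1$.
\item[c)] If $\nu(1,1)=2$, then every weakly convergent subsequence of $(x_m)$
converges in norm.
\item[d)] If $\nu(1,1)=1$ and both sequences are weakly null, then a
subsequence of $(x_m)$ is equivalent to the unit vector basis of $c_0$.
\end{itemize}
\end{thm}

Part c) recovers, for the same norm, the test for reflexivity in
\cite[Theorem 4.5]{HO}. The existence of $\nu$ can always be arranged by
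passing to subsequences.

We begin with the construction of the norm. The theorem passes to subspaces,
so after embedding $X$ isometrically in $C[0,1]$ we may assume that $X$ has a
basis. Let $d_k^*$ be its coordinate functionals and $\pi_k$ the projection
onto the first $k$ coordinates, with $\pi_0=0$. In the equivalent norm
$\|x\|'=\sup_{k\le l}\|\pi_lx-\pi_kx\|$ all $\pi_k$ and $I-\pi_k$ are
contractions. For $\alpha,\beta\ge0$ put
$$S_{\alpha,\beta}(x)=\sup_k\big(\alpha\|\pi_kx\|'+\beta\|x-\pi_kx\|'\big).$$
Let $\cS$ be the countable family of continuous seminorms consisting of
$\|\cdot\|$, $\|\cdot\|'$, all $|d_k^*(\cdot)|$, and all $S_{\alpha,\beta}$
with $\alpha,\beta$ rational.

Let $C=-C$ be a countable dense subset of $X$. For $N\in\cS$ and $c\in C$ put
$$h_{N,c}(x)=\gamma_{N,c}\Big(N\big(x+\|x\|c\big)+N(c)\|x\|\Big),$$
where $\gamma_{N,c}=\gamma_{N,-c}>0$ is so small that
$h_{N,c}\le\|\cdot\|$. These are one-sided variants of the symmetrized type
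norms of \cite{OSren}. The function $(x,t)\mapsto N(x+tc)+tN(c)$ is sublinear,
and it is non-decreasing in $t$. Hence $h_{N,c}$ is sublinear. Also
$h_{N,c}(-x)=h_{N,-c}(x)$.

Let $n_\nu(\delta)$ be the number of corners of $\nu$ with jump at least
$\delta$. The jumps add up to at most $2\nu(0,1)$, so
$\delta\,n_\nu(\delta)\to0$ as $\delta\to0$. Having enumerated $\cV$, we can
therefore choose integers $M_k\ge k$, for $k\ge1$, such that
\begin{equation}\label{few}
n_\nu(4^{-k}/M_k)\le M_k/k\quad\text{for the first $k$ members $\nu$ of $\cV$.}
\end{equation}
Choose weights $w_{N,c}=w_{N,-c}>0$ with sum $1$, and define
\begin{equation}\label{norm}
\Norm x\Norm=\|x\|+\eps\sum_{N,c}w_{N,c}\sum_{k\ge1}\frac{2^{-k}}{M_k}
\sum_{i=0}^{M_k-1}\max\Big(h_{N,c}(x),\frac{i}{M_k}\|x\|\Big).
\end{equation}
This function is sublinear and even, and it lies between $\|x\|$ and
$(1+\eps)\|x\|$. The series converges uniformly on bounded sets. We write
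$\cS^+=\cS\cup\{\Norm\cdot\Norm\}$.

The maxima in \eqref{norm} are there to create corners, in the following way.

\begin{lem}\label{corner}
Let $f\ge0$ and $g>0$ be convex functions on an open interval $I$, and suppose
that $r=f/g$ is not constant. There are an open interval $I'\subseteq I$ and
$\kappa>0$ such that $r$ is strictly monotone on $I'$ and, for every
$s\in I'$ and $t=r(s)$, the derivative of $\max(f,tg)$ jumps by at least
$\kappa$ at $s$.
\end{lem}

\begin{proof}
The function $r$ is locally Lipschitz and not constant. So there is $s_0$ at
which $f$ and $g$ are differentiable and $d=f'(s_0)-r(s_0)g'(s_0)\ne0$. The
one-sided derivatives of a convex function are continuous at each point of
differentiability. Hence, on an open interval $I'$ around $s_0$, all four
numbers $f'_\pm(s)-r(s)g'_\pm(s)$ are within $\kappa=|d|/2$ of $d$. In
particular $r'_+$ has constant sign on $I'$, so $r$ is strictly monotone there.

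If $s\in I'$ and $t=r(s)$, then $f(s)=tg(s)$, and the jump in question is
$$\max\big(f'_+(s),tg'_+(s)\big)-\min\big(f'_-(s),tg'_-(s)\big).$$
It is at least $f'_+(s)-tg'_-(s)\ge\kappa$ if $d>0$, and at least
$tg'_+(s)-f'_-(s)\ge\kappa$ if $d<0$.
\end{proof}

Call a pair of $\Norm\cdot\Norm$-normalized sequences $(x_m),(y_n)$
{\bf regular} if
$$T_N(x;a,b)=\lim_m\lim_nN(x+ax_m+by_n)$$
exists for all $N\in\cS$, $x\in X$ and $a,b\in\R$. By separability, every
pair becomes regular on passing to a subsequence of $(y_n)$ and then of
$(x_m)$. For a regular pair and $t=T_{\|\cdot\|}(x;a,b)$ we have
\begin{equation}\label{hlimit}
\lim_m\lim_nh_{N,c}(x+ax_m+by_n)=\gamma_{N,c}\big(T_N(x+tc;a,b)+tN(c)\big).
\end{equation}
By \eqref{norm}, the function $T_{\Norm\cdot\Norm}(\,\cdot\,;a,b)$ therefore
exists as well, and it is determined by the functions $T_N(\,\cdot\,;a,b)$,
$N\in\cS$. For $N\in\cS^+$ and $b\ge0$ put
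$$\tau_N(x,b)=T_N(x;b,0)=\lim_mN(x+bx_m).$$

\begin{prp}\label{types}
Let $(x_m),(y_n)$ be a regular pair, with $\nu$ as in Theorem \ref{main}.
Suppose either that $D=\R$ and $\nu$ is a tame norm, or that $D=[0,\infty)$
and $\nu$ agrees on $D^2$ with $\|\cdot\|_1$ or with $\|\cdot\|_\infty$. Then
for all $N\in\cS^+$, $x\in X$ and $a,b\in D$,
\begin{align}
T_N(x;a,b)&=\tau_N\big(x,\nu(a,b)\big),\label{t1}\\
\lim_nN(x+by_n)&=\tau_N(x,|b|),\label{t2}\\
\lim_m\tau_N(x+ax_m,|b|)&=\tau_N\big(x,\nu(a,b)\big).\label{t3}
\end{align}
\end{prp}

\begin{proof}
Let $\mu(a,b)=T_{\|\cdot\|}(0;a,b)$, and let $H_{N,c}(a,b)$ be the limit in
\eqref{hlimit} for $x=0$. These are convex functions on $\R^2$, with
$0\le H_{N,c}\le\mu$ and $\mu>0$ on $D^2\setminus\{0\}$. Moreover,
\begin{equation}\label{nusum}
\nu=\mu+\eps\sum_{N,c}w_{N,c}\sum_{k\ge1}\frac{2^{-k}}{M_k}
\sum_{i=0}^{M_k-1}\max\Big(H_{N,c},\frac{i}{M_k}\mu\Big).
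\end{equation}

We claim that $r(s)=H_{N,c}(1,s)/\mu(1,s)$ is constant on the interior of $D$.
Suppose not, and take $I'$ and $\kappa$ from Lemma \ref{corner}. Then $r$ is a
homeomorphism of $I'$ onto an open interval $J\subseteq(0,1)$. All terms of
\eqref{nusum} are convex, so a jump of one term is not cancelled by the others.
Hence every $s\in I'$ for which $r(s)$ has the form $i/M_k$ is a corner of
$\nu$, with jump at least $\eps w_{N,c}\kappa2^{-k}/M_k$.

This has two consequences. First, the corners of $\nu$ are dense in $I'$.
Second, for all large $k$,
$$n_\nu(4^{-k}/M_k)\ge|J|M_k-1>M_k/k,$$
so $\nu\notin\cV$ by \eqref{few}. This contradicts the hypothesis and proves
the claim.

By homogeneity and continuity, each $H_{N,c}/\mu$ is now constant on the part
of $D^2\setminus\{0\}$ where $a\ge0$. If $D=\R$, the same holds for $a\le0$,
since $H_{N,c}(-a,-b)=H_{N,-c}(a,b)$, and the two constants agree at $(0,1)$.
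So all the ratios $H_{N,c}/\mu$ are constant on $D^2\setminus\{0\}$, and by
\eqref{nusum} so is $\nu/\mu$.

For $v\in D^2\setminus\{0\}$, formula \eqref{hlimit} gives
$$H_{N,c}(v)/\mu(v)=\gamma_{N,c}\big(T_N(c;v/\mu(v))+N(c)\big).$$
Thus $T_N(c;v/\mu(v))$ is independent of $v$ for every $c\in C$, and hence for
every $c\in X$. Since $T_N$ is positively homogeneous in $(x,a,b)$ and
$\nu/\mu$ is constant, the function $T_N(\,\cdot\,;v)$ depends only on
$\nu(v)$. Comparing $v$ with $(\nu(v),0)$ gives \eqref{t1} for $N\in\cS$. As
observed after \eqref{hlimit}, it follows for $N=\Norm\cdot\Norm$.

The case $a=0$ of \eqref{t1} is \eqref{t2}. Using \eqref{t2} to evaluate the
inner limit in \eqref{t1} gives \eqref{t3}.
\end{proof}

We next identify $\nu$, and this is where the seminorms $S_{\alpha,\beta}$ are
needed. Stabilizing norms of this kind and computing them on $\ell_p$-averages
is a method from distortion theory; cf.\ \cite{MT}. We use Krivine's Theorem
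\cite{K,L} in the following form. For every basic sequence there is
$1\le p\le\infty$ such that, for all $l$ and $\delta>0$, some successive finite
blocks $v_1,\ldots,v_l$ satisfy
$$(1-\delta)\|c\|_p\le\Big\|\sum c_iv_i\Big\|\le(1+\delta)\|c\|_p
\qquad(c\in\R^l).$$

\begin{prp}\label{islp}
If $(x_m),(y_n)$ is a regular pair and $\nu$ is a tame norm, then
$\nu=\|\cdot\|_p$, where $1\le p\le\infty$ is determined by
\begin{equation}\label{whichp}
2^{1-1/p}=\lim_m S_{1,1}(x_m)/\|x_m\|'.
\end{equation}
\end{prp}

\begin{proof}
Put $\lambda_N=\tau_N(0,1)$ and $\lambda=\lambda_{\|\cdot\|'}>0$. For
$N=|d_k^*(\cdot)|$ the function $T_N(0;a,b)=\lambda_N\nu(a,b)$ is the modulus
of a linear form on $\R^2$. It vanishes at a non-zero point, so
$\lambda_N=0$. Thus $x_m\to0$ coordinatewise.

By \eqref{t2} for $\Norm\cdot\Norm$ we have $\nu(a,b)=\nu(a,|b|)$, and so
$\nu(a,b)=\nu(|a|,|b|)$. For $u=(u_0,\ldots,u_l,0,\ldots)\in c_{00}$ put
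$$[u]=\nu\big(u_0,\nu(u_1,\ldots,\nu(u_l,0)\ldots)\big).$$
Repeated use of \eqref{t3}, starting from $N=\tau_N(\cdot,0)$, gives
$$\lim_{m_0}\cdots\lim_{m_l}N\Big(\sum_ju_jx_{m_j}\Big)=\lambda_N[u]
\qquad(N\in\cS).$$
In particular $[\,\cdot\,]$ is a norm for which the unit vectors are a
$1$-unconditional basic sequence.

Pass to a subsequence along which these iterated limits are limits as
$m_0\to\infty$ with $m_0<\cdots<m_l$. It suffices to arrange this for rational
$u$. After a further extraction there is a block basis $(z_m)$ of the basis of
$X$ with $\|z_m-x_m/\lambda\|\to0$. Writing $z^n(u)=\sum_ju_jz_{n+j}$, we get
\begin{equation}\label{sigma}
\|z^n(u)\|'\to[u],\qquad
S_{\alpha,\beta}\big(z^n(u)\big)\to\sigma(\alpha,\beta)\,[u]
\qquad(n\to\infty),
\end{equation}
where $\sigma(\alpha,\beta)=\lim_mS_{\alpha,\beta}(x_m)/\lambda$. This holds
for rational $\alpha,\beta\ge0$, and then by equicontinuity for all
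$\alpha,\beta\ge0$.

Apply Krivine's Theorem to $[\,\cdot\,]$ to get $p$ and, for $l\ge2$ and
$0<\delta<1$, blocks $v_1,\ldots,v_l$. Let $q$ be conjugate to $p$. Cutting
$z^n(c_1v_1+c_2v_2)$ between its two parts, we obtain from \eqref{sigma}
$$(1+\delta)\sigma(\alpha,\beta)\|(c_1,c_2)\|_p
\ge(1-\delta)(\alpha|c_1|+\beta|c_2|).$$
On the other hand, any cut divides $z^n(v_1+\cdots+v_l)$ into an initial part
of $z^n(v_1+\cdots+v_i)$ and a final part of $z^n(v_i+\cdots+v_l)$, for some
$i$. Since $\pi_k$ and $I-\pi_k$ are contractions for $\|\cdot\|'$,
\begin{align*}
(1-\delta)\sigma(\alpha,\beta)\,l^{1/p}
&\le(1+\delta)\max_{1\le i\le l}\big(\alpha i^{1/p}+\beta(l-i+1)^{1/p}\big)\\
&\le(1+\delta)\|(\alpha,\beta)\|_q\,(l+1)^{1/p}.
\end{align*}
Letting $\delta\to0$ and $l\to\infty$, we conclude that
$\sigma(\alpha,\beta)=\|(\alpha,\beta)\|_q$. This includes \eqref{whichp}.

It remains to show that $\|(a,b)\|_p=1$ whenever $a,b>0$ and $\nu(a,b)=1$. Put
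$w_n=az_n+bz_{n+1}$. By \eqref{sigma},
$S_{\alpha,\beta}(w_n)\to\|(\alpha,\beta)\|_q$ for all $\alpha,\beta\ge0$.
Hence, for any integers $k_n$, all cluster points of
\begin{equation}\label{cuts}
\big(\|\pi_{k_n}w_n\|',\ \|w_n-\pi_{k_n}w_n\|'\big)
\end{equation}
lie in the unit ball of $(\R^2,\|\cdot\|_p)$. Cutting between $z_n$ and
$z_{n+1}$ shows that $\|(a,b)\|_p\le1$. If $p=1$, the triangle inequality for
$\nu$ gives equality.

Suppose that $p>1$ and $\|(a,b)\|_p<1$. Let $(a',b')=(a,b)/\|(a,b)\|_p$ if
$p<\infty$, and $(a',b')=(1,1)$ if $p=\infty$. Then $a'>a$ and $b'>b$, and
some functional $(\alpha,\beta)$ with positive coordinates attains its maximum
over the unit ball only at $(a',b')$. Choose $k_n$ attaining the supremum in
$S_{\alpha,\beta}(w_n)$ up to $2^{-n}$. Then \eqref{cuts} converges to
$(a',b')$. But for each $k$, either $\|\pi_kw_n\|'\le a\|z_n\|'$ or
$\|w_n-\pi_kw_n\|'\le b\|z_{n+1}\|'$. Since $\|z_n\|'\to1$, this is a
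contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf a)} Use Fact \ref{hindman} twice, with parameters from countable dense
sets. We get $P'\sqsubseteq P$ along which the limits
$$\tau^j_N(x,b)=\lim_FN(x+bx^j_F)\quad\text{and}\quad
\lim_F\tau^0_N(x+ax^j_F,b)$$
exist for all $j$, $N\in\cS^+$, $x\in X$, $a\in\R$ and $b\ge0$.

Fix $j$ and take a regular pair of subsequences of $(x^j_{P'(m)})_m$ and
$(x^{j+1}_{P'(n)})_n$. By \eqref{gen}, its norm $\nu$ is the tame norm
$\nu_j$. Now \eqref{t2} says that $\tau_N^{j+1}=\tau^j_N$. Hence all
$\tau^j_N$ equal $\tau^0_N$. By Proposition \ref{islp},
$\nu_j=\|\cdot\|_p$, and \eqref{whichp} shows that $p$ does not depend on $j$.

Consequently \eqref{t3} identifies the second limit above as
$\tau_N^0(x,\|(a,b)\|_p)$. This is hypothesis \eqref{ptype}.
Lemma \ref{telescope}, with $N=\Norm\cdot\Norm$ and $x_*=0$, gives
\eqref{uniform}. Comparing \eqref{uniform} with \eqref{gen}, we find that
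$\|\sum b_je_j\|=\|b\|_p$.

In the remaining parts we pass to a regular pair. We apply
Lemma \ref{telescope} to the system $x^j_F=x_{\min F}$ and the partition into
singletons, with \eqref{t3} supplying its hypothesis.

{\bf b)} Proposition \ref{islp} gives $\nu=\|\cdot\|_p$. Apply the lemma with
$x_*=0$ to the two norms in turn. For the last assertion, recall that
$\nu(1,0)=\nu(0,1)=1$. By convexity, $\nu(1,\pm1)=2$ then forces
$\nu=\|\cdot\|_1$, and $\nu(1,\pm1)=1$ forces $\nu=\|\cdot\|_\infty$.

{\bf c)} If this fails, we may assume that $x_m\to x$ weakly and
$\|x_m-x\|\ge\delta>0$. By convexity, $\nu(a,b)=a+b$ for $a,b\ge0$. Use the
lemma with $D=[0,\infty)$, $p=1$, $N=\|\cdot\|$ and $x_*=-x$. It gives a
subsequence whose convex hull has distance at least $\delta/2$ from $x$,
contrary to Mazur's Theorem.

{\bf d)} The norm $\Norm\cdot\Norm$ and the functions
$x\mapsto\lim_n\Norm x+by_n\Norm$ are convex and continuous, hence weakly
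lower semicontinuous. So $\nu(a,b)\ge\max(|a|,|b|)$. Since $\nu(1,1)=1$,
convexity gives equality for $a,b\ge0$. The lemma, with $D=[0,\infty)$,
$p=\infty$ and $x_*=0$, gives a subsequence whose sums over finite sets are
uniformly bounded. A basic subsequence of it is equivalent to the unit vector
basis of $c_0$.
\end{proof}

\begin{rmk}
Suppose that an ordinary array $(x^j_i)$ generates a tame model in
$(X,\Norm\cdot\Norm)$. Take $Q$ from a), with $\delta_0<1$, and put
$y^j_k=x^j_{\min Q(k)}$. Let $F_0<F_1<\cdots$ be non-empty finite sets with
$\min F_0\ge n$, and let $z_j$ be any unit vector in the span of
$\{y^j_k:k\in F_j\}$. The vectors $y^j_k$ involved in $z_0,\ldots,z_l$ form a
$Q$-selection. So the whole sequence $(z_j)$ is
$\big(\frac{1+\delta_n}{1-\delta_n}\big)^2$-equivalent to the model. Thus one
subarray serves all lengths and all choices of coefficients in
\cite[Theorem 3.3]{HO}. Convergence of this strength is shown to fail in
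general in \cite[Section 5.1]{HO}.
\end{rmk}

\section{Models That No Renorming Removes}\label{sec:univ}

By Theorem \ref{main}, any given model other than the basis of an $\ell_p$ can
be removed from any separable space by renorming. We now show that each
$\ell_p$ is a true exception.

\begin{thm}\label{universal}
Let $1\le p\le\infty$. Every Banach space containing an isomorph of $C[0,1]$
contains an almost isometric $\ell_p$-sequence.
\end{thm}

\begin{cor}\label{classify}
For a normalized basic sequence $(e_j)$, considered up to $1$-equivalence, the
following are equivalent.
\begin{itemize}
\item[a)] Some separable Banach space has $(e_j)$ as an asymptotic model in
every equivalent norm.
\item[b)] $C[0,1]$ has $(e_j)$ as a spreading model in every equivalent norm.
\item[c)] $(e_j)$ is the unit vector basis of $c_0$ or of $\ell_p$ for some
$1\le p<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
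Theorem \ref{universal} shows that c) implies b), and b) clearly implies a).
To get c) from a), put the norms $\nu_j$ into $\cV$ and use
Theorem \ref{main}\,a).
\end{proof}

Thanks to Theorem \ref{main}\,b), the proof of Theorem \ref{universal} only
requires an exact two-dimensional model. We shall find one in a tree space.

Fix $1\le p<\infty$ and let $\Delta=2^\omega$ be the Cantor set. For a finitely
supported function $x$ on the tree $2^{<\omega}$ and $\gamma\in\Delta$ put
$$\|x\|_\gamma=\Big(\sum_n|x(\gamma|n)|^p\Big)^{1/p},\qquad
\|x\|=\sup_{\gamma\in\Delta}\|x\|_\gamma.$$
Let $Y_p$ be the completion. All vectors below are finitely supported, and all
compact or perfect sets are non-empty.

For compact $L\subseteq\Delta$, let $W(L,n)$ be the space of vectors supported
on nodes which equal or extend $\gamma|n$ for some $\gamma\in L$. It increases
with $L$ and decreases with $n$. We use two evident properties of the norm.
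If $w$ and $w'$ have disjoint supports, then
\begin{equation}\label{upperp}
\|w+w'\|^p\le\|w\|^p+\|w'\|^p.
\end{equation}
If $K_1,\ldots,K_l$ are disjoint compact sets, then for all large $n$,
\begin{equation}\label{maxsum}
\Big\|\sum_jw_j\Big\|=\max_j\|w_j\|\qquad\big(w_j\in W(K_j,n)\big).
\end{equation}

\begin{prp}\label{plane}
For every equivalent norm $\varphi$ on $Y_p$ there are $\varphi$-normalized
sequences $(x_m)$ and $(y_n)$ such that
$$\lim_m\lim_n\varphi(ax_m+by_n)=\|(a,b)\|_p\qquad(a,b\in\R).$$
\end{prp}

We may assume that $\|\cdot\|\le\varphi\le M\|\cdot\|$. The proof uses a
variant of the asymptotic game of \cite{MMT}, in which the number of moves is
not fixed in advance.

Fix a compact set $L$ and $t\in\R$. A {\bf position} is a pair $(z,r)$,
consisting of a vector and a remaining budget $r\in[0,1]$. If $r>0$, the first
player names $s\in(0,r]$ and $n\in\omega$. The second player then moves to an
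{\bf $(s,n)$-successor}, that is, to a position
$$(z+w,\ r-s)\quad\text{with}\quad w\in W(L,n),\ \|w\|^p\le s.$$
The first player tries to reach a position $(z,0)$ with $\varphi(z)<t$.

Formally, we assign ordinal ranks by recursion. A position $(z,0)$ has rank $0$
if $\varphi(z)<t$, and no rank otherwise. A position with $r>0$ has rank at
most $\xi$ if, for some $(s,n)$, all its $(s,n)$-successors have rank less than
$\xi$. Its rank is the least such $\xi$, and a corresponding pair $(s,n)$ is a
{\bf witness}. A position is {\bf $(L,t)$-won} if it has a rank. We record two
facts about positions with $r>0$.

\begin{itemize}
\item[(A)] If $(z,r)$ is not won, then for all $s\in(0,r]$ and all $n$ it has
an $(s,n)$-successor which is not won.
\item[(B)] Let $(z,r)$ have rank $\xi$ and witness $(s,n)$. If $0<s'\le s$,
then every $(s',n)$-successor has rank at most $\xi$. The rank is less than
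$\xi$ if $s'=s$.
\end{itemize}

Only (B) with $s'<s$ needs proof. Let $(z+w,r-s')$ be the successor. Choose
$n'\ge n$ greater than the length of every node in the support of $w$. By
\eqref{upperp}, each $(s-s',n')$-successor of $(z+w,r-s')$ is an
$(s,n)$-successor of $(z,r)$. It therefore has rank less than $\xi$, as
required.

Now define
$$\theta(L)=\inf\{t:(0,1)\text{ is $(L,t)$-won}\}.$$
A won position stays won when $t$ is increased or $L$ is made smaller. Hence
$K\subseteq L$ implies $\theta(K)\le\theta(L)$. The move $s=1$ shows that
$\theta(L)\le M$.

Also $\theta(L)\ge1$. Indeed, fix $\gamma\in L$. By induction on the rank,
every $(L,t)$-won position satisfies $t>(\|z\|_\gamma^p+r)^{1/p}$. For the
inductive step, answer a witness $(s,n)$ with $s^{1/p}$ times the indicator of
a sufficiently long initial segment of $\gamma$.

The first of our two lemmas finds a set on which $\theta$ is almost attained
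infinitely often.

\begin{lem}\label{fusion}
There are a compact set $L\subseteq\Delta$ and pairwise disjoint compact sets
$L_n\subseteq L$ with $\theta(L_n)\to\theta(L)$.
\end{lem}

\begin{proof}
We choose perfect sets $A_\sigma$, for $\sigma\in3^{<\omega}$, so that
$A_{\sigma0},A_{\sigma1},A_{\sigma2}$ are disjoint subsets of $A_\sigma$ and,
for $n\ge1$,
$$\theta\Big(\bigcup_{|\sigma|=n}A_\sigma\Big)
\le\theta\Big(\bigcup_{|\sigma|=n}B_\sigma\Big)+\frac1n
\quad\text{for all perfect sets }B_\sigma\subseteq A_\sigma.$$
Start with $A_\emptyset=\Delta$. At level $n$, first take three disjoint
perfect subsets of each set of the previous level. Then shrink all of them to
perfect sets whose union has $\theta$ within $1/n$ of the infimum over all such
shrinkings.

Let $L=\bigcap_n\bigcup_{|\sigma|=n}A_\sigma$. The map sending a point of $L$
to its address in $3^\omega$ is continuous and onto. Let $L_n$ be the set of
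points whose address $\rho$ has $\rho(n)=2$ and $\rho(k)\ne2$ for all $k>n$.
These sets are compact and pairwise disjoint. For $|\sigma|=n$, the compact set
$L_n\cap A_\sigma$ is uncountable, so it contains a perfect set. By
monotonicity, $\theta(L)-1/n\le\theta(L_n)\le\theta(L)$.
\end{proof}

The second lemma plays finitely many games at once. A {\bf task} is a
quadruple $(z,r,c,t)$, where $(z,r)$ is a position, $c,t\in\R$ and
$0<|c|^p\le r$.

\begin{lem}\label{simult}
Let $K_1,\ldots,K_l$ be disjoint compact subsets of a compact set $L$. For
each $j$ let a ``lower'' task $(z_j,r_j,c_j,t_j)$ be given, with $(z_j,r_j)$
not $(K_j,t_j)$-won. Let also finitely many ``upper'' tasks $(z,r,c,t)$ be
given, each with $(z,r)$ being $(L,t)$-won. Then there are vectors
$v_1,\ldots,v_l$ such that, for $u=1$,
\begin{itemize}
\item[i)] $(z_j+c_jv_j,\ r_j-u|c_j|^p)$ is not $(K_j,t_j)$-won, for each $j$;
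\item[ii)] $(z+c\sum_j\pm v_j,\ r-u|c|^p)$ is $(L,t)$-won, for each upper task
and each choice of signs.
\end{itemize}
\end{lem}

\begin{proof}
Both conditions hold for $u=0$ and $v_j=0$. Suppose that they hold for some
$u<1$ and some $v_j$. The finitely many positions in ii) have positive budget;
choose a witness $(s,n)$ for each. Let $d$ be the least of $1-u$ and the
corresponding numbers $s/|c|^p$. Let $n'$ exceed all these $n$ and be large
enough for \eqref{maxsum}.

By (A), applied with $s=d|c_j|^p$, there are $w_j\in W(K_j,n')$ with
$\|w_j\|^p\le d$ such that i) holds for $u+d$ and the vectors $v_j+w_j$. By
\eqref{maxsum}, each $w=\sum_j\pm w_j$ belongs to $W(L,n')$ and satisfies
$\|w\|^p\le d$. So, by (B), ii) also holds for $u+d$ and $v_j+w_j$, and none of
the ranks in ii) has increased. Unless $d=1-u$, at least one of them has
decreased. As there are only finitely many ranks, repeating this step reaches
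$u=1$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plane}]
Take $L$ from Lemma \ref{fusion} and put $\theta=\theta(L)\ge1$. Select
pairwise disjoint compact sets $L_{m,i}\subseteq L$, for $1\le i\le m$, with
$\theta(L_{m,i})>\theta-1/m$. Write $t_m^\pm=\theta\pm1/m$. Then $(0,1)$ is
$(L,t_m^+)$-won and is not $(L_{m,i},t_m^-)$-won. Let $(a_i,b_i)_{i\ge1}$ be
dense in the unit sphere of $(\R^2,\|\cdot\|_p)$, with $a_ib_i\ne0$ and with
the first two terms linearly independent.

For each $m$, apply Lemma \ref{simult} to the sets $L_{m,i}$, the lower tasks
$(0,1,a_i,t_m^-)$ and the upper tasks $(0,1,a_i,t_m^+)$, where $i\le m$. Call
the resulting vectors $x_{m,i}$.

Since $1-|a_i|^p=|b_i|^p$, we may apply the lemma again for each $n$. This time
use all the sets $L_{m,i}$ with $i\le m\le n$, and the lower and upper tasks
$$\big(a_ix_{m,i},\ |b_i|^p,\ b_i,\ t_m^-\big)\quad\text{and}\quad
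\Big(a_i\sum_{j\le m}\pm x_{m,j},\ |b_i|^p,\ b_i,\ t_m^+\Big),$$
respectively. Call the resulting vectors $y^n_{m,i}$. The budgets are now zero.
So for $i\le m\le n$ and all signs,
\begin{align}
\varphi(a_ix_{m,i}+b_iy^n_{m,i})&\ge\theta-\frac1m,\label{low}\\
\varphi\Big(a_i\sum_{j\le m}\pm x_{m,j}
+b_i\sum_{j\le k\le n}\pm y^n_{k,j}\Big)&<\theta+\frac1m.\label{up}
\end{align}

Put $x_m=\sum_{j\le m}x_{m,j}$ and $y_n=\sum_{j\le k\le n}y^n_{k,j}$. We finish
with the change of signs from James' argument for $c_0$ \cite{J}. Let
$z=a_ix_m+b_iy_n$, and obtain $z'$ from $z$ by reversing all signs except those
of $x_{m,i}$ and $y^n_{m,i}$. Then \eqref{low} gives
$\varphi(z+z')\ge2\theta-2/m$, while \eqref{up} applies to both $z$ and $z'$.
Therefore
$$\theta-\frac3m\le\varphi(a_ix_m+b_iy_n)\le\theta+\frac1m
\qquad(i\le m\le n).$$

Taking $i=1,2$ and $m=n$ shows that both sequences are bounded. By density and
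homogeneity, $\varphi(ax_m+by_n)\to\theta\|(a,b)\|_p$ as $n\ge m\to\infty$,
for all $a,b$. In particular $\varphi(x_m)$ and $\varphi(y_n)$ tend to
$\theta$. It remains to normalize, and to pass to a subsequence of $(y_n)$ for
which the inner limits exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $p<\infty$. Since $Y_p$ is separable, the given space has a subspace $X$
isomorphic to $Y_p$. Starting from the inherited norm on $X$, form
$\Norm\cdot\Norm$ as in Theorem \ref{main}. Proposition \ref{plane}, applied to
$\Norm\cdot\Norm$, gives a pair with $\nu=\|\cdot\|_p$. By
Theorem \ref{main}\,b), $X$ contains an almost isometric $\ell_p$-sequence for
the inherited norm.

For $p=\infty$, argue in the same way with $X$ isomorphic to $c_0$. By James'
theorem, such a space has the basis of $c_0$ as an isometric spreading model in
every equivalent norm (see \cite[Corollary 3.3]{OSren}).
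\end{proof}

\section{Consequences and Loose Ends}\label{sec:end}

\subsection{Some Earlier Questions}

Odell and Schlumprecht asked for a norm in which
$$\lim_m\lim_n\Norm x_m\pm x_n\Norm=\lim_m\Norm x_m\Norm>0$$
forces a subsequence equivalent to the basis of $c_0$, without assuming that
$(x_m)$ is weakly null \cite[Remark 1 after Corollary 2.6]{OSren}.
Theorem \ref{main}\,b) provides such a norm.

In \cite[Remark 4.4]{HO} it is asked whether the condition
$\Norm e_i+e_j\Norm=1$ for $i\ne j$, on the model of a weakly null array,
yields a copy of $c_0$. For the present norm it does, by
Theorem \ref{main}\,d), and one pair of indices is enough.

In \cite[Remark 3.9]{HO} it is asked whether every isomorph of $c_0$ has all
normalized bimonotone basic sequences as isometric asymptotic models. It does
not. By Theorem \ref{main}\,a), there are norms arbitrarily close to the usual
one for which no $\ell_p$ with $p<\infty$ occurs.

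We also obtain the isometric case of \cite[Problem 5.2.6]{HO}.

\begin{cor}\label{lp}
For $1<p<\infty$ there is an equivalent norm on $\ell_p$ which has no tame
asymptotic model. In particular, no asymptotic model or spreading model of this
norm is $1$-equivalent to the unit vector basis of $\ell_p$.
\end{cor}

\begin{proof}
By \cite{OSdist}, there is an equivalent norm on $\ell_p$ in which no sequence
is $2$-equivalent to the unit vector basis. Apply Theorem \ref{main} to it. A
tame model of the new norm would, by b), give an almost isometric
$\ell_r$-sequence for the distorted norm. Since $\ell_r$ embeds in $\ell_p$
only for $r=p$, this is impossible.
\end{proof}

\subsection{The Hypotheses of the Theorem}

Some condition like tameness is needed for convergence to be uniform in the
length. Tsirelson's space contains no subsymmetric basic sequence \cite{FJ}, so
in no equivalent norm is a spreading model equivalent to a sequence in the
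space.

Nor can an exact model be replaced by approximate ones. In every equivalent
norm and for every $\delta>0$, Tsirelson's space has a spreading model
$(1+\delta)$-equivalent to the basis of $\ell_1$ \cite[Remark 4.3]{OSprob}.

\subsection{Open Problems}

For $p=1$ and $p=\infty$, a separable space has the basis of $\ell_p$ as an
asymptotic model in every equivalent norm if and only if it contains $\ell_p$.
This follows from Theorem \ref{main} and James' theorem. For $1<p<\infty$ we
have shown that containing $\ell_p$ is necessary but not sufficient, and that
containing $Y_p$ is sufficient. {\sl Which separable spaces have this property?
Can such a space have a separable dual?}

Corollary \ref{lp} gives no uniform gap between the models and $\ell_p$. Our
methods do not decide \cite[Problem 5.2.6]{HO} for any constant $K>1$.

\end{document}
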